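\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}

\title{Holomorphic vector fields and affine pavings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Hu and Wu proved that a smooth complex projective variety is rational
if some holomorphic vector field on it has a nonempty finite zero set.
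We show that in dimension at most four such a variety is paved by
affine spaces, and hence is a compactification of affine space. This
remains true in every dimension if, at each zero, the linear part of
the field on its generalized kernel has at most one Jordan block or has rank
at most one. The proof degenerates an additive group action to an
action of a Borel group on a smooth variety. We also extend the
rationality theorem, with no condition on linear parts, from one vector
field to any nilpotent Lie algebra of vector fields.
\end{abstract}

\maketitle

\section{Introduction}

Hu and Wu \cite[Theorem~1.1]{HuWu} proved the conjecture of Carrell
\cite{Carrell} that a smooth complex projective variety is rational
when it carries a holomorphic vector field with a nonempty finite zero
set. Earlier, Konarski had treated additive actions with a single
Jordan block at the fixed point, and Hwang had treated totally
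degenerate zeros and dimension at most five; see
\cite[Section~1]{HuWu} for references. Much more is true when the field
generates a multiplicative group: the Bia{\l}ynicki-Birula
decomposition then paves the variety by affine spaces \cite{BB}.
The same applies to an additive action with one fixed point that is
normalized by a multiplicative group with a nontrivial character, the
setting of Akyildiz and Carrell \cite{AC}. Such a normalizer need not
exist \cite[Remark~7.3]{HuWu}, and the proof of rationality, which
takes place in a Grothendieck ring, produces no affine cell.

All varieties are irreducible and defined over \(\C\). A variety is
\emph{paved by affine spaces} if it has a finite filtration by closed
subsets whose successive differences are disjoint unions of affine
spaces. For a zero \(p\) of a vector field \(v\), let \(dv_{p}\) be the
linear part of \(v\) at \(p\). Write \(k_{p}\) for the algebraic
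multiplicity of its eigenvalue zero, and put \(r_{p}=\dim\ker dv_{p}\).

\begin{theorem}\label{theorem:paving}
Let \(v\) be a holomorphic vector field with a nonempty finite zero set
on a smooth projective variety \(X\) of dimension \(n\). Suppose that
each zero \(p\) satisfies at least one of the conditions
\[
  r_{p}\leq 1,\qquad r_{p}\geq k_{p}-1,\qquad k_{p}\leq 4 .
\]
Then \(X\) is paved by affine spaces. In particular, this holds
whenever \(n\leq 4\).
\end{theorem}

Consequently \(X\) contains \(\A^{n}\) as a dense open subset, its
integral homology is torsion free, and the cycle map from its Chow
groups to its integral homology is an isomorphism
\cite[Example~19.1.11]{Fulton}. The first two conditions include the
situations of Konarski and of totally degenerate zeros, in all
dimensions. The isomorphism with rational coefficients is asserted for
arbitrary isolated zeros in the preprint \cite{HuChow}, which leaves the
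integral statement open. We do not use that preprint.

The theorem rests on a local criterion. Let \(x_{1},\ldots,x_{n}\) be
regular parameters at a zero \(p\), and give them positive rational
weights \(w_{1},\ldots,w_{n}\). The \emph{weight} of a function is the
least weight of a monomial in its expansion. We say that \(v\)
\emph{raises weights} if every \(v(x_{i})\) has weight at least
\(w_{i}+1\). The parts of weight exactly \(w_{i}+1\) are then the
components of a polynomial vector field \(\bar v\) on \(\A^{n}\), the
\emph{principal part}. We call \(v\) \emph{semi-quasihomogeneous} at
\(p\) if, for some parameters and weights, it raises weights and
\(\bar v\) vanishes only at the origin. A field with exactly one zero
on a smooth projective variety of positive dimension generates a
\(\Ga\)-action with one fixed point \cite[Corollary~4.2]{HuWu}.

\begin{theorem}\label{theorem:degeneration}
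Let \(X\) be a smooth projective variety of positive dimension, and let
\(v\) be a holomorphic vector field with exactly one zero. Suppose that
\(v\) is semi-quasihomogeneous there.
\begin{enumerate}
\item There is a smooth projective morphism \(\XX\to\A^{1}\) which is
isomorphic to \(X\times\Gm\) over \(\Gm\). Its fiber over \(0\) has a
\(\Ga\)-action with one fixed point, normalized by a \(\Gm\)-action
with a nontrivial character.
\item For a very ample line bundle on \(X\) and any \(j\geq 1\), the
points whose orbit closure is a curve of degree \(j\) form a disjoint
union of affine spaces.
\end{enumerate}
\end{theorem}

The sets in (2) are the strata \(\A^{1}\times S_{j}\) used in
\cite[Section~3]{HuWu}. We prove in Section~\ref{section:principal}
that the hypothesis of Theorem~\ref{theorem:degeneration} is automatic
under each condition of Theorem~\ref{theorem:paving}. The study of
complete vector fields through their principal parts goes back, in
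dimension two, to Ghys and Rebelo \cite{GR}.

The conclusion of Hu and Wu also holds under a weaker hypothesis.

\begin{theorem}\label{theorem:nilpotent}
Let \(\mathfrak{g}\) be a nilpotent Lie algebra of holomorphic vector
fields on a smooth projective variety \(X\). If the set of common zeros
of \(\mathfrak{g}\) is nonempty and finite, then \(X\) is rational.
\end{theorem}

Their theorem is the case \(\dim\mathfrak{g}\leq 1\). The proof, given
in the last section, adapts their argument and is independent of the
other sections.

One would like to remove the conditions on \(r_{p}\) and \(k_{p}\) from
Theorem~\ref{theorem:paving}. We have not been able to do so, and we
know no counterexample. The first undecided case is a fivefold with a
single zero and \(r_{p}\in\{2,3\}\).

\section{Additive actions and weighted coordinates}\label{section:additive}

From here to the end of Section~\ref{section:principal}, \(X\) is a
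smooth projective variety of dimension \(n\geq 1\) with a
\(\Ga\)-action \(\alpha\) having a single fixed point \(p\). Let \(v\)
be the infinitesimal generator, and write \(\phi'=v(\phi)\) and
\(\phi^{(j)}=v^{j}(\phi)\). Let \(\mm\) be the maximal ideal of
\(\OO_{X,p}\); the operator \(v\) is nilpotent on \(\mm/\mm^{2}\).
The orbit map \(t\mapsto\alpha_{t}(q)\) of a point \(q\ne p\) extends
to a morphism \(\nu\colon\PP^{1}\to X\) with \(\nu(\infty)=p\). Thus
every nonempty closed invariant subset contains \(p\). We expand
functions along an orbit in the parameter \(z=1/t\), in which
\(v=-z^{2}\partial/\partial z\).

A very ample line bundle \(L\) is linearized for the action
\cite[proof of Theorem~5.2]{HuWu}. This gives a derivation \(N\) of
\(\bigoplus_{k}H^{0}(X,L^{k})\) lying over \(v\) and nilpotent on each
summand. Choose a section \(\sigma\) of \(L\) with \(\sigma(p)\ne 0\),
let \(m\) be the largest integer with \(N^{m}\sigma\ne 0\), and put
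\[
  f_{L}=\frac{N\sigma}{\sigma},\qquad
  g_{j}=\frac{N^{j}\sigma}{\sigma}=(v+f_{L})^{j}(1).
\]
The base locus of \(\sigma,N\sigma,\ldots,N^{m}\sigma\) is invariant
and misses \(p\), so it is empty. As \(L\) is ample, these sections
define a finite morphism
\[
  \pi\colon X\longrightarrow\PP^{m},\qquad
  q\longmapsto[P_{q}],\qquad
  P_{q}(t)=\sum_{j=0}^{m}\frac{t^{j}}{j!}(N^{j}\sigma)(q).
\]
It is equivariant when \(\Ga\) acts on polynomials by translation. The
polynomial \(P_{q}\) is the restriction of \(\sigma\) to the orbit of
\(q\), in the trivialization given by the action. Since
\(\sigma(p)\ne0\), its degree is \(\deg\nu^{*}L\) for \(q\neq p\), and
\begin{equation}\label{equation:orbit}
  f_{L}(\alpha_{t}(q))=\frac{P_{q}'(t)}{P_{q}(t)}
     =(\deg\nu^{*}L)\,z+O(z^{2}).
\end{equation}
Set \(X_{j}=\{q:\deg P_{q}=j\}\). This set is finite over \(\A^{j}\),
hence affine. We have \(X_{0}=\{p\}\), and
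\(X_{0}\cup\dots\cup X_{j}\) is closed.

\begin{lemma}\label{lemma:principal}
Suppose that \(v\) raises weights for some parameters \(x_{i}\) of
weights \(w_{i}\). Then \(f_{L}\) has weight at least one and \(g_{j}\)
has weight at least \(j\). Let \(\bar f_{L}\) and \(\bar g_{j}\) be
their parts of weights \(1\) and \(j\).
\begin{enumerate}
\item The polynomial \(\bar f_{L}\) vanishes at every zero of \(\bar v\).
\item If \(\bar f_{L}=0\), then \(\bar v\) is locally nilpotent.
\item If \(\bar v\) vanishes only at the origin, then the origin is the
only common zero of \(\bar g_{1},\ldots,\bar g_{m}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(f=f_{L}\). We have \((v+f)^{m+1}(1)=0\). If \(f\) had weight
less than one, the lowest part of the left side would be a power of
the lowest part of \(f\), which is impossible. The assertions on
weights follow, and \(\bar g_{j}=(\bar v+\bar f)^{j}(1)\). At a zero of
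\(\bar v\) we get \(0=\bar g_{m+1}=\bar f^{\,m+1}\), which is (1).

Choose \(k\) and \(\tau\in H^{0}(X,L^{k})\) such that
\(\tau/\sigma^{k}-x_{i}\) has weight greater than \(w_{i}\). For large
\(M\), nilpotence of \(N\) gives \((v+kf)^{M}(\tau/\sigma^{k})=0\).
Taking the part of weight \(w_{i}+M\), we obtain
\begin{equation}\label{equation:nilpotent}
  (\bar v+k\bar f)^{M}(x_{i})=0 .
\end{equation}
This proves (2).

For (3), suppose that \(a\ne 0\) is a common zero, and let \(x(t)\) be
the integral curve of \(\bar v\) through \(a\). Then
\[
  \exp\int_{0}^{t}\bar f(x(s))\,ds
    =\sum_{j}\frac{t^{j}}{j!}\,\bar g_{j}(a)=1,
\]
so \(\bar f\) vanishes along the curve. By \eqref{equation:nilpotent},
the \(x_{i}(t)\) are polynomials, and they are not all constant. Put
\(\mu=\max_{i}(\deg x_{i})/w_{i}>0\) and
\(c_{i}=\lim_{t\to+\infty}t^{-\mu w_{i}}x_{i}(t)\). Then \(c\ne 0\).
By homogeneity, the \(i\)-th component of \(\bar v(c)\) is
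\(\lim_{t\to+\infty}t^{-\mu(w_{i}+1)}\,dx_{i}/dt=0\). This contradicts
the hypothesis.
\end{proof}

\section{Degeneration to a Borel group action}

\begin{proof}[Proof of Theorem~\ref{theorem:degeneration}]
Choose parameters and weights for which \(v\) is semi-quasihomogeneous,
and an integer \(\delta>0\) with all \(\delta w_{i}\) integral. Consider
the finite morphism
\[
  \widetilde\pi\colon X\times\Gm\longrightarrow\PP^{m}\times\Gm,\qquad
  (q,\epsilon)\longmapsto
  \bigl([\epsilon^{-\delta j}N^{j}\sigma(q)]_{0\leq j\leq m},\,\epsilon\bigr).
\]
Let \(\XX\) be the normalization, in the function field of
\(X\times\Gm\), of the closure of its image in \(\PP^{m}\times\A^{1}\).
Then \(\XX\) is finite over \(\PP^{m}\times\A^{1}\) and equals
\(X\times\Gm\) over \(\Gm\). The morphism
\(\epsilon\colon\XX\to\A^{1}\) is flat and projective, with connected
fibers by Stein factorization. Define actions of \(\Ga\) and \(\Gm\) on
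\(X\times\Gm\) by
\[
  t\cdot(q,\epsilon)=(\alpha_{t\epsilon^{-\delta}}(q),\epsilon),\qquad
  \lambda(a)(q,\epsilon)=(q,a\epsilon).
\]
The first covers translation of polynomials on \(\PP^{m}\). The second
covers the action multiplying the \(j\)-th homogeneous coordinate by
\(a^{-\delta j}\) and \(\epsilon\) by \(a\). Both actions therefore extend to
\(\XX\). Conjugation by \(\lambda(a)\) takes \(t\) to \(a^{\delta}t\).

We next construct a smooth chart. Take an affine neighborhood \(W\) of
\(p\) on which \(\sigma\) does not vanish and on which the parameters
define an \'etale map \(x\colon W\to\A^{n}\) with \(x^{-1}(0)=\{p\}\).
Put
\[
  \mathcal{D}=\{(q,\xi,\epsilon)\in W\times\A^{n}\times\A^{1}:
     x_{i}(q)=\epsilon^{\delta w_{i}}\xi_{i}\text{ for all }i\}.
\]
This scheme is \'etale over \(\A^{n}\times\A^{1}\), hence smooth over
\(\A^{1}\). It equals \(W\times\Gm\) over \(\Gm\), and its fiber over
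\(0\) is \(\A^{n}\). A regular function on \(W\) of weight at least
\(j\) lies in the ideal generated by the monomials of weight at least
\(j\). Hence \(\epsilon^{-\delta j}g_{j}\) is regular on
\(\mathcal{D}\), with restriction \(\bar g_{j}(\xi)\) to the fiber over
\(0\). Thus \(\widetilde\pi\) extends to \(\mathcal{D}\), and on that
fiber it is \([1:\bar g_{1}:\dots:\bar g_{m}]\).

The \(\bar g_{j}\) are weighted homogeneous, so
Lemma~\ref{lemma:principal}(3) shows that the extension is
quasi-finite. As \(\mathcal{D}\) is normal, the extension lifts to a
quasi-finite birational morphism \(\mathcal{D}\to\XX\). By Zariski's
main theorem this is an open immersion.

The only \(\Ga\)-fixed point of \(\PP^{m}\) is \([1:0:\dots:0]\). The
fixed locus in the central fiber \(\XX_{0}\) is therefore the finite
preimage of this point. The fixed locus of \(\Ga\) on a connected
projective scheme is connected \cite{Horrocks}, so it consists of one
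point, namely the origin of \(\A^{n}\subset\mathcal{D}\). The set of
points of \(\XX_{0}\) at which \(\epsilon\) is not smooth is closed and
invariant, and it misses this fixed point. It is therefore empty. This
proves (1).

For (2), let \(\XX(j)\) be the reduced preimage in \(\XX\) of
\(\{[P]:\deg P=j\}\times\A^{1}\). Its fiber over \(\epsilon=1\) is
\(X_{j}\). The set \(\XX(j)\) consists of the points whose limit under
\(\lambda(a)\), as \(a\to 0\), lies over \(([t^{j}],0)\). It is affine,
so the limit map is a morphism from \(\XX(j)\) to a finite set. Hence
each connected component of \(\XX(j)\) is the attracting set in \(\XX\)
of an isolated \(\Gm\)-fixed point \(c\).

Since \(\XX\) is smooth, this attracting set is equivariantly
isomorphic to the part \(T_{c}^{+}\) of positive weight in \(T_{c}\XX\)
\cite{BB}. The function \(\epsilon\) is homogeneous of weight one on
\(T_{c}^{+}\), so it is linear. It is not zero there, because
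\(d\epsilon_{c}\) is nonzero and vanishes on all weight spaces of weight
other than one. Thus \(\{\epsilon=1\}\) is an affine space in each
component of \(\XX(j)\).
\end{proof}

In particular, the sets \(X_{j}\) give a paving of \(X\) by affine
spaces.

\section{Cohomology and the zero scheme}

Let \(Z\) be the zero scheme of \(v\), let \(J\subset\OO_{X,p}\) be its
ideal, and put \(B=\OO_{X,p}/J\). By Carrell and Lieberman \cite{CL1},
the cohomology of \(X\) is of type \((i,i)\), and
\(\dim B=\dim H^{*}(X,\C)\); see \cite[Proposition~5.1]{HuWu}. We need a
grading of \(B\) as an auxiliary tool. The construction follows their
representation of characteristic classes by endomorphisms on \(Z\)
\cite{CL2}.

\begin{lemma}\label{lemma:grading}
There is an isomorphism of algebras \(\Phi\colon H^{*}(X,\C)\to B\) with
\(\Phi(c_{1}(L))=f_{L}\) for every very ample \(L\). A function
representing an element of \(\Phi(H^{2i}(X,\C))\), with \(i\geq 2\), is
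\(O(z^{2})\) along every orbit.
\end{lemma}

\begin{proof}
Let \(Y\) be a smooth projective variety with trivial action, and let
\(E\) be an equivariant vector bundle on \(X\times Y\). The
infinitesimal action induces a nilpotent \(\OO\)-linear endomorphism
\(A_{E}\) of \(E|_{Z\times Y}\). Let \(\at(E)\) be the Atiyah class of
this restriction relative to \(Z\), normalized so that
\(\tr\exp\at\) is the Chern character. Put
\[
  \psi(E)=\tr\bigl(\exp(A_{E})\exp(\at(E))\bigr)
    \in B\otimes\textstyle\bigoplus_{i}H^{i}(Y,\Omega_{Y}^{i}).
\]
This is additive in exact sequences, multiplicative on tensor products,
and compatible with pullback. For a smooth projective \(\Ga\)-variety,
forgetting the action is an isomorphism from equivariant to ordinary
\(K_{0}\) \cite{Thomason}. So \(\psi\) is a ring homomorphism on
\(K_{0}(X\times Y)\). On classes pulled back from \(Y\) it is the Chern
character.

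Take for \(Y\) a copy of \(X\) with trivial action, let \(\Delta\) be
the diagonal, and define
\[
  \Phi(a)=\int_{Y}a\,\td(Y)\,\psi(\OO_{\Delta}).
\]
On \(X\times Y\times Y\), with factors numbered \(0,1,2\), we have
\([\OO_{\Delta_{01}}][\OO_{\Delta_{02}}]
=[\OO_{\Delta_{01}}][\OO_{\Delta_{12}}]\). By Riemann--Roch,
\(\ch(\OO_{\Delta_{12}})\) times the Todd class of the last factor is
the class of \(\Delta_{12}\). Applying \(\psi\) and integrating gives
\(\Phi(a)\Phi(b)=\Phi(ab)\). Modulo \(\mm\), the class
\(\psi(\OO_{\Delta})\) is \(\ch(\OO_{p})\). So the idempotent
\(\Phi(1)\) equals \(1\).

Let \(E\) be an equivariant bundle on \(X\). Its two pullbacks to
\(X\times Y\) have the same product with \([\OO_{\Delta}]\). Hence
\(\Phi(\ch E)=\tr\exp(A_{E})\). For \(E=L\) this gives
\(\Phi(c_{1}(L))=f_{L}\).

Apply the same formula to \(\sum_{i}(-1)^{i}[\Omega_{X}^{i}]\), whose
Chern character lies in top degree. Its image is
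\(\det(1-\exp A_{\Omega^{1}_{X}})\), a unit times the Jacobian
determinant of \(v\). The Jacobian of a zero-dimensional complete
intersection in characteristic zero is nonzero in its local ring
\cite{SS}. Thus \(\Phi\) is nonzero in top degree. It is injective by
Poincar\'e duality, and bijective by the equality of dimensions.

Finally, let \(\nu\colon\PP^{1}\to X\) extend an orbit map. The zero
scheme on \(\PP^{1}\) is \(\operatorname{Spec}\C[z]/(z^{2})\). The
pullback of \([\OO_{\Delta}]\) to \(\PP^{1}\times Y\) is the class of the
graph of \(\nu\). By the projective bundle formula, it is a sum of
external products whose second factors are combinations of the classes
\(\nu_{*}[\OO(k)]\). These have Chern characters in degrees at least
\(2n-2\). So the image of \(\Phi(a)\) in \(\C[z]/(z^{2})\) vanishes
when \(a\) has degree at least four.
\end{proof}

Grade \(B\) by half the cohomological degree. Choose
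\(y_{1},\ldots,y_{r}\in\mm\) representing a minimal system of
homogeneous generators, of degrees \(1=d_{1}\leq\dots\leq d_{r}\).
Their classes form a basis of the cokernel of \(v\) on \(\mm/\mm^{2}\),
so \(r=r_{p}\). We take the generators of degree one to be linear
combinations of the \(f_{L}\), where \(L\) runs through very ample
bundles whose classes form a basis of \(H^{2}(X,\C)\).

Since \(B\) is a complete intersection, \(B=\C[y_{1},\ldots,y_{r}]/I\),
where \(I\subset(y_{1},\ldots,y_{r})^{2}\) is generated by a
homogeneous regular sequence of degrees \(e_{1}\leq\dots\leq e_{r}\).
We have the standard relations
\begin{equation}\label{equation:degrees}
  \sum_{i}(e_{i}-d_{i})=n,\qquad e_{i}\geq 2d_{i},\qquad
  \text{and hence}\quad\sum_{i}d_{i}\leq n .
\end{equation}
The first computes the top degree of \(B\). If the second failed, the
first \(i\) relations would lie in \((y_{1},\ldots,y_{i-1})\), an ideal
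of height \(i-1\).

\section{The principal part at a single zero}\label{section:principal}

By \eqref{equation:orbit}, a generator \(y_{i}\) of degree one has the
expansion \(\beta_{i}z+O(z^{2})\) along an orbit. The numbers
\(\beta_{i}\) are the coordinates of the homology class \(\beta\) of the
orbit closure. We call these classes \emph{orbit classes}.

\begin{lemma}\label{lemma:classes}
The orbit classes span \(H_{2}(X,\C)\). If \(b_{2}(X)=2\), three of
them are pairwise nonproportional. If \(n\geq 2\), there are orbit
closures of two different degrees.
\end{lemma}

\begin{proof}
Orbit closures have bounded degree, so there are finitely many orbit
classes. The limit of the translates of any curve is an effective sum
of orbit closures \cite[proof of Theorem~5.2]{HuWu}. Thus the orbit
classes generate the cone of curves, and they span \(H_{2}(X,\C)\).

Some class \(\beta_{0}\) occurs on a Zariski dense set of points. For
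each very ample \(L\), the degree of \(P_{q}\) is maximal on a dense
open set. So \(\beta_{0}-\beta\) is nonnegative on ample classes for
every orbit class \(\beta\), and therefore lies in the cone of curves.
It follows that \(\beta_{0}\) is interior to that cone. When
\(b_{2}(X)=2\), take \(\beta_{0}\) and a class on each boundary ray.

If only one degree occurs, then \(X\setminus\{p\}\) is some \(X_{j}\).
It is then affine, which forces \(n=1\).
\end{proof}

Suppose that parameters \(x_{i}\) have weights \(w_{i}\geq 1\), and that
the linear part of each \(x_{i}'\) has weight at least \(w_{i}+1\). A
monomial of degree \(k\geq 2\) and weight \(w<w_{i}+1\) that occurs in
\(x_{i}'\) is called \emph{deficient}. Its \emph{slope} is
\((w_{i}+1-w)/(k-1)\). The field raises weights exactly when there is
no deficient monomial. The next lemma uses a case of Fuchs's criterion
for a regular singular point.

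\begin{lemma}\label{lemma:chain}
In this situation, suppose that the parameters include a chain
\(y,y',\ldots,y^{(b-1)}\) whose weights increase in steps of one, with
\(y^{(b)}\in\mm^{2}\). Suppose that all deficient monomials occur in
\(y^{(b)}\), and that for every parameter \(x\) outside the chain, the
linear part of \(x'\) does not involve the chain. Then no deficient
monomial of largest slope involves the chain.
\end{lemma}

\begin{proof}
Let \(s>0\) be the largest slope, and use the weights \(w_{i}+s\).
For these, \(v\) raises weights, and the nonlinear terms of \(\bar v\)
are exactly the deficient terms of slope \(s\). Call their sum \(G\).
All weights exceed one, so \(\bar f_{L}=0\). By
Lemma~\ref{lemma:principal}(2), the flow of \(\bar v\) is polynomial in
the time and the initial values.

Along an integral curve of \(\bar v\), the parameters outside the chain
satisfy a linear system of their own, and \(y^{(b)}=G\). Fix such a
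curve and differentiate with respect to the initial values of the
chain. We obtain a basis of polynomial solutions of
\[
  \frac{d^{b}\eta}{dt^{b}}
    =\sum_{j<b}\frac{\partial G}{\partial y^{(j)}}(t)\,
      \frac{d^{j}\eta}{dt^{j}} .
\]
The coefficients are polynomials, so the Wronskian has no zero and is
constant. We may choose the basis with degrees \(k_{1}<\dots<k_{b}\).
The Wronskian then has degree \(\sum k_{i}-\binom{b}{2}\), so
\(k_{i}=i-1\). Hence \(1,t,\ldots,t^{b-1}\) are solutions, and all the
coefficients vanish. As the curve was arbitrary, \(G\) is independent
of the chain.
\end{proof}

\begin{proposition}\label{proposition:automatic}
If \(r=1\), if \(r\geq n-1\), or if \(n\leq 4\), then \(v\) is
semi-quasihomogeneous at \(p\).
\end{proposition}

\begin{proof}
In each case the parameters will be initial segments of the sequences
\(y_{i},y_{i}',\ldots\), and \(y_{i}^{(j)}\) will have weight
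\(d_{i}+j\). We may alter a generator by a multiple of some
\(y_{l}'\) without changing its class in \(B\). Since \(d_{i}\leq 2\)
in all cases, \eqref{equation:orbit} and Lemma~\ref{lemma:grading} show
that a parameter of weight \(w\) is \(O(z^{w})\) along every orbit.

When all \(d_{i}=1\), it suffices to exclude deficient monomials.
Indeed, at a zero of \(\bar v\) the parameters \(y_{i}^{(j)}\) with
\(j\geq 1\) vanish, being components of \(\bar v\). The \(y_{i}\) vanish
there by Lemma~\ref{lemma:principal}(1).

\smallskip
\emph{Case 1: \(r=1\).} The functions
\(y_{1},y_{1}',\ldots,y_{1}^{(n-1)}\) are parameters and
\(y_{1}^{(n)}\in\mm^{2}\). Every monomial involves this chain, so
Lemma~\ref{lemma:chain} excludes deficient monomials.

\smallskip
\emph{Case 2: \(r=n\).} All \(d_{i}=1\) by \eqref{equation:degrees}, and
all \(y_{i}'\) lie in \(\mm^{2}\). There is no deficient monomial.

\smallskip
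\emph{Case 3: \(r=n-1\).} Suppose that \(d_{r}>1\). Then
\eqref{equation:degrees} gives \(d_{r}=2\), and \(d_{i}=1\), \(e_{i}=2\)
for \(i<r\). The first \(r-1\) relations form a regular sequence of
quadrics in \(y_{1},\ldots,y_{r-1}\). This forces \(c_{1}(L)^{n}=0\),
which is absurd. So all \(d_{i}=1\), the relation degrees are
\(2,\ldots,2,3\), and the quadratic part \(I_{2}\) of \(I\) has
dimension \(r-1\).

The linear part of \(v\) has rank one and square zero. After a linear
change of generators, \(y_{1},\ldots,y_{r},y_{1}'\) are parameters,
and \(y_{1}'',y_{2}',\ldots,y_{r}'\) lie in \(\mm^{2}\). Let
\(Q_{1},\ldots,Q_{r}\) be the parts of weight two of these last
functions. They are quadratic forms in the \(y_{i}\), and they lie in
\(I\) because \(I\) is homogeneous. The only deficient terms are those
of \(Q_{1}\). Comparing coefficients of \(z^{2}\) along an orbit gives
\[
  Q_{1}(\beta)=0,\qquad Q_{i}(\beta)=-\beta_{i}\quad(i\geq 2).
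\]
The orbit classes span, so \(Q_{2},\ldots,Q_{r}\) are independent and
form a basis of \(I_{2}\). Write \(Q_{1}=\sum_{i\geq2}c_{i}Q_{i}\). Then
\(\sum c_{i}\beta_{i}=0\) for all orbit classes, so \(Q_{1}=0\).

\smallskip
It remains to treat \(n=4\), \(r=2\). Write \(y=y_{1}\) and
\(u=y_{2}\). If \(d_{2}>1\), a relation of degree two would be
\(y^{2}=0\), which is impossible. By \eqref{equation:degrees}, either
\(d_{2}=1\), or \(d_{2}=2\) and \((e_{1},e_{2})=(3,4)\).

\smallskip
\emph{Case 4: \(n=4\), \(r=2\), \(d_{2}=1\).} By
Lemma~\ref{lemma:classes}, no nonzero quadratic form in \(y,u\) vanishes
on all orbit classes.

If the Jordan blocks have sizes \(2,2\), use the parameters
\(y,u,y',u'\). The deficient terms are quadratic forms in \(y,u\)
occurring in \(y''\) and \(u''\). These two functions are \(O(z^{3})\),
so the forms vanish on orbit classes and are zero.

If the sizes are \(3,1\), arrange that \(y''\notin\mm^{2}\). Subtracting
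a combination of \(y\) and \(y'\) from \(u\), we may assume
\(u'\in\mm^{2}\). Use the parameters \(y,u,y',y''\). The deficient terms
all occur in \(y'''\), and their sum has the form
\[
  R(y,u)+\ell(y,u)\,y'+C(y,u),
\]
with \(R\) quadratic, \(\ell\) linear and \(C\) cubic. As before,
\(R=0\). The other terms have slopes \(1\) and \(1/2\).
Lemma~\ref{lemma:chain} gives first \(\ell=0\) and then \(C=cu^{3}\).
Since \(y'''=O(z^{4})\), we have \(c\beta_{2}^{3}=0\) for every orbit
class. Hence \(c=0\).

\smallskip
\emph{Case 5: \(n=4\), \(r=2\), \(d_{2}=2\).} Take \(y=f_{L}\). Along an
orbit, \(y=\beta z+O(z^{2})\) and \(u=O(z^{2})\), and \(\beta\) takes at
least two positive values. Let \(V\subset\mm/\mm^{2}\) be spanned by
the \(y^{(j)}\) with \(j\geq 2\) and the \(u^{(j)}\) with \(j\geq 1\).
These functions are \(O(z^{3})\).

If \(y'\) belonged to \(V\), the coefficient of \(z^{2}\) would give
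\(-\beta=c\beta^{2}\) with \(c\) independent of the orbit. This is
impossible. The image of \(v\) on \(\mm/\mm^{2}\) is two-dimensional
and is spanned by \(y'\) and \(V\). So \(V\) is an invariant line, and
\(v\) annihilates it. There are two possibilities:
\begin{itemize}
\item[(a)] \(y''\notin\mm^{2}\). Subtract a multiple of \(y'\) from
\(u\) so that \(u'\in\mm^{2}\). Use the parameters \(y,y',u,y''\), and
put \(h_{3}=u'\), \(h_{4}=y'''\).
\item[(b)] \(y''\in\mm^{2}\). Use the parameters \(y,y',u,u'\), and put
\(h_{3}=y''\), \(h_{4}=u''\).
\end{itemize}
In both cases the weights are \(1,2,2,3\). The function \(h_{j}\) lies
in \(\mm^{2}\) and is \(O(z^{j})\), and we must show that it has weight
at least \(j\). The monomial \(y^{2}\) occurs in neither \(h_{j}\),
because \(\beta\ne0\). The remaining deficient terms occur in \(h_{4}\)
and have sum
\[
  c_{1}y^{3}+c_{2}yy'+c_{3}yu,
\]
with slopes \(1/2,1,1\). In (a) they all involve the chain
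\(y,y',y''\), so they vanish by Lemma~\ref{lemma:chain}. In (b), that
lemma applied to the chain \(u,u'\) gives \(c_{3}=0\). The coefficient of
\(z^{3}\) then gives \(c_{1}\beta^{3}=c_{2}\beta^{2}\) for two positive
values of \(\beta\). So \(c_{1}=c_{2}=0\), and \(v\) raises weights.

Set \(y'\) and the parameter of weight three equal to zero. Then
\(h_{3},h_{4}\) become power series in \(y,u\) that generate the
completion of \(I\). Since \(I\) has generators of degrees three and
four, comparison of the terms of weight at most four shows that these
generators lie in the ideal of the weight-three part of \(h_{3}\) and the
weight-four part of \(h_{4}\). Those two parts therefore vanish together
only at \(y=u=0\). Hence \(\bar v\) vanishes only at the origin.
\end{proof}

\section{Fields with several zeros}

\begin{proof}[Proof of Theorem~\ref{theorem:paving}]
By \cite[Section~4]{HuWu}, the Zariski closure of the flow of \(v\) is
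a product \(T\times U\) of a torus and a group \(U\) that is trivial or
isomorphic to \(\Ga\). Its fixed points are the zeros of \(v\), and
some cocharacter of \(T\) has fixed locus \(X^{T}\). Each component
\(F\) of \(X^{T}\) is smooth, projective and \(U\)-invariant. It contains
exactly one zero \(p\) of \(v\), since \(F^{U}\) is finite and
connected.

Write \(v=v_{T}+v_{U}\) according to the product. At \(p\), the linear
parts of the two summands commute, and they are respectively
semisimple and nilpotent. The flow of \(v_{T}\) is Zariski dense in
\(T\), so the kernel of its linear part is \(T_{p}F\). Thus
\(\dim F=k_{p}\), and the linear part of \(v|_{F}\) has kernel of
dimension \(r_{p}\). By Proposition~\ref{proposition:automatic} and
Theorem~\ref{theorem:degeneration}, every \(F\) is paved by affine
spaces.

The attracting sets of the components \(F\) are the successive
differences of a filtration of \(X\) by closed subsets. Each attracting
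set is the spectrum of a graded \(\OO_{F}\)-algebra that is locally a
polynomial algebra on generators of positive degrees \cite{BB,BB2}.
Restrict it to a cell of \(F\), and let \(\mathcal{I}\) be the ideal of
elements of positive degree. Since the cell is affine, the map
\(\mathcal{I}\to\mathcal{I}/\mathcal{I}^{2}\) has a homogeneous
splitting. This identifies the restricted attracting set with a vector
bundle over the cell. The bundle is trivial by the Quillen--Suslin
theorem, so its total space is an affine space. Refining the filtration
of \(X\) by the pavings of the components \(F\) completes the proof.
\end{proof}

\begin{remark}
If \(v\) has at least two zeros, then \(T\) is nontrivial and every
\(k_{p}\) is less than \(n\). So Theorem~\ref{theorem:paving} also
applies to every fivefold with such a field. The degeneration in
Theorem~\ref{theorem:degeneration} can be nontrivial. The threefold
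\(X^{\mathrm{a}}\) of \cite[Proposition~7.2]{HuWu} has \(r_{p}=1\) but
admits no nontrivial \(\Gm\)-action, so it is not isomorphic to its
central fiber.
\end{remark}

\section{Nilpotent Lie algebras of vector fields}

We use the invariant of Nicaise and Ottem \cite{NO} in the form of
\cite[Lemma~2.1]{HuWu}. For \(d\geq 1\), it assigns to each separated
scheme of finite type of dimension at most \(d\) an element of the free
abelian group on birational classes of \(d\)-dimensional varieties. It
is additive over locally closed decompositions. It sends a smooth
proper variety \(W\) to the class of \(W\times\PP^{d-\dim W}\), and it
sends every product \(\A^{1}\times S\) to zero.

\begin{proof}[Proof of Theorem~\ref{theorem:nilpotent}]
Let \(G\) be the Zariski closure in \(\operatorname{Aut}^{0}(X)\) of the
group generated by the flows of \(\mathfrak{g}\). It is connected and
nilpotent, and its fixed points are the common zeros of
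\(\mathfrak{g}\). It acts faithfully on jets of sufficiently high order
at a fixed point, so it is linear. Hence \(G=T\times U\), with \(T\) a
torus and \(U\) unipotent. The dense Bia{\l}ynicki-Birula stratum of a
general cocharacter of \(T\) shows that \(X\) is birational to
\(F\times\PP^{e}\), for some component \(F\) of \(X^{T}\) and some
\(e\geq 0\). The group \(U\) preserves \(F\), and \(F^{U}\) is finite.
We may assume \(d=\dim F\geq 1\).

Embed \(F\) equivariantly in \(\PP(V)\) for a representation \(V\) of
\(U\). Choose normal subgroups
\(1=U_{0}\subset\dots\subset U_{l}=U\) with
\(U_{j}/U_{j-1}\simeq\Ga\), and let \(F_{j}\) be the reduced fixed locus
of \(U_{j}\) in \(F\). The quotient \(U_{j}/U_{j-1}\) acts on
\(V^{U_{j-1}}\) through a nilpotent operator \(N\). Its fixed locus in
\(F_{j-1}\subset\PP(V^{U_{j-1}})\) is \(F_{j}\).

Fix linear coordinates on \(V^{U_{j-1}}\). Partition the points \([w]\)
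of \(F_{j-1}\setminus F_{j}\) according to the largest \(i\geq1\) with
\(N^{i}w\ne0\) and the first coordinate \(\ell\) with
\(\ell(N^{i}w)\ne 0\). Each part is locally closed and invariant under
\(U_{j}/U_{j-1}\). The function \(\ell(N^{i-1}w)/\ell(N^{i}w)\) is
regular on it and increases by \(t\) under the action of \(t\). So each
part is a product \(\A^{1}\times S\).

Thus \(F\setminus F^{U}\) is a finite disjoint union of such products.
Applying the invariant, the birational class of \(F\) equals the number
of points of \(F^{U}\) times the class of \(\PP^{d}\). Both classes
belong to a basis, so \(F\) is rational, and hence so is \(X\).
\end{proof}

\begin{remark}
The hypothesis can hold when no element of \(\mathfrak{g}\) has finitely
many zeros. An example is given by multiplication by \(x\) and \(y\) on
\(\PP(\C[x,y]/(x^{2},y^{2}))\).

Some condition on \(\mathfrak{g}\) is necessary. Let \(M\) be a line
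bundle on a curve \(C\) of positive genus, let \(\tau\) be a section of
\(M^{2}\) with a nonempty set of zeros, all simple, and let \(\kappa\) be
the Killing form of \(\mathfrak{sl}_{2}\). The equation
\(\kappa(x,x)=\tau z^{2}\) defines a smooth threefold in the bundle of
lines in \((\mathfrak{sl}_{2}\otimes\OO_{C})\oplus M^{-1}\). It maps
onto \(C\), so it is not rational. The common zeros of
\(\mathfrak{sl}_{2}\) on it are the finitely many points with \(x=0\)
and \(\tau=0\). We do not know whether Theorem~\ref{theorem:nilpotent}
holds for all solvable Lie algebras.
\end{remark}

\end{document}
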